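\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Alternating boundaries, vertex degrees, and the two-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enumerate hypermaps with alternating boundaries, for arbitrary bounded face degrees and in every topology. In other words, we compute the topological expansion of the correlators of the product $AB$ in the two-matrix model. Our tool is the duality between ordinary and fully simple maps: fully simple alternating boundaries have the same generating series, up to a change of variable, as vertices of prescribed degrees. We obtain closed formulas for disks and cylinders. All other generating series are meromorphic functions on powers of an explicit curve, whose points are subsets of the fibres of $xy$ on the monochromatic spectral curve.

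This answers three questions of Baillard, Carrance and Eynard. We give the master equation for general potentials. We disprove their conjecture that the curve always has genus $0$: it is elliptic for the Ising model on triangulations, and its genus is unbounded in general. We also show that the Eynard--Orantin recursion fails for alternating boundaries as soon as both colours have faces of degree at least $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypermaps are maps with black and white faces, in which adjacent faces have different colours. When faces are weighted according to colour and degree, they include Eulerian triangulations, constellations, and the Ising model on random maps \cite{Kazakov,BMS}. They are the Feynman diagrams of the two-matrix model, and a boundary condition is a word in the two matrices $A$ and $B$. For the monochromatic words $A^k$, the enumeration is governed by a rational spectral curve and the topological recursion \cite{CEO,EO,EynardBook}. Words made of a fixed number of monochromatic arcs were treated by Eynard and Orantin \cite{EOmixed}.

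The \emph{alternating} word $(AB)^k$ is at the opposite extreme, since the number of colour changes grows with the perimeter. Bouttier and Carrance \cite{BC} found a rational parametrisation of the generating series of alternating disks for constellations. Recently, Baillard, Carrance and Eynard \cite{BCE} gave a procedure which produces an algebraic equation for this series in the general case, and carried it out for Ising quadrangulations. Their work ends \cite[Section 6]{BCE} with the following problems.
\begin{itemize}
\item[(Q1)] Find an explicit formula for this master equation, for general potentials.
\item[(Q2)] Prove the conjecture that the associated curve always has genus $0$.
\item[(Q3)] Show that the other topologies obey the topological recursion.
\end{itemize}
In the present article we solve (Q1), extend the solution to all topologies, and deduce that the answers to (Q2) and (Q3) are negative.

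\subsection{Disks and cylinders}

Let $a_1,\ldots,a_p$ and $b_1,\ldots,b_q$ be the weights of black and white faces, and $t$ the weight of a vertex. Throughout, $t>0$ is fixed and the face weights are small complex numbers with $a_pb_q\neq0$. We denote by $\cW_n^{[g]}(\xi_1,\ldots,\xi_n)$ the generating series of hypermaps of genus $g$ with $n$ alternating boundaries, and put $\cW=\cW_1^{[0]}$. Precise definitions are in Section~\ref{S2}.

The monochromatic problem is solved by two Laurent polynomials $x(z)$ and $y(z)$, recalled in Theorem~\ref{mono}. Their product
$$S(z)=x(z)y(z)$$
has a pole of order $p$ at $\infty$ and a pole of order $q$ at $0$. For large $s$, let $I_0(s)$ be the set of the $p$ solutions of $S(z)=s$ close to $\infty$. Analytic continuation in $s$ turns $I_0$ into other $p$-element subsets $I$ of the fibre. The pairs $(s,I)$ obtained in this way form, after compactification, a connected Riemann surface $\cC$. The branch $I_0$ defines a point $o\in\cC$, at which $1/s$ is a local coordinate. We introduce on $\cC$ the meromorphic functions
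\begin{equation}\label{uxi}
u=\frac{(-1)^{p-1}\,s}{a_p\prod_{z\in I}x(z)},\qquad \xi=su.
\end{equation}

\begin{theorem}\label{Tdisk}
Near $o$ we have $\cW(\xi)=1-1/u$, and the functions $\xi$ and $\cW$ generate the function field of $\cC$. In particular $\cW$ satisfies the master equation
\begin{equation}\label{master}
\det\Big(s^2\,\mathrm{Id}-(-1)^{p-1}a_p\,\xi\,\textstyle\bigwedge^{p}\mathbf{x}_s\Big)=0,\qquad s=\xi(1-\cW),
\end{equation}
where $\mathbf{x}_s$ is the multiplication by $x(z)$ in the $(p+q)$-dimensional algebra $\mathbb{C}[z^{\pm1}]/(S(z)-s)$.
\end{theorem}

\begin{theorem}\label{Tcyl}
Near $(o,o)$ we have
\begin{equation}\label{cyl}
\Big(\cW_2^{[0]}(\xi,\xi')+\frac{1}{(\xi-\xi')^2}\Big)\dd\xi\,\dd\xi'
=\cB:=\sum_{z\in I}\sum_{z'\in I'}\frac{\dd z\,\dd z'}{(z-z')^2}-(p-1)\frac{\dd s\,\dd s'}{(s-s')^2}.
\end{equation}
\end{theorem}

\subsection{Higher topologies}

\begin{theorem}\label{Tall}
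For all $g\geq0$ and $n\geq1$, the series $\cW_n^{[g]}$ is the expansion at $(o,\ldots,o)$ of a meromorphic function on $\cC^n$. It is obtained from the monochromatic generating series by finitely many algebraic operations, derivatives and residues. In particular it is algebraic.
\end{theorem}

\subsection{Genus of the curve and topological recursion}

Let $c_{p,q}$ be the number of orbits of a permutation of cycle type $(p,q)$ on the $p$-element subsets of $\{1,\ldots,p+q\}$.

\begin{theorem}\label{Tgenus}
For generic face weights, the genus of $\cC$ is
\begin{equation}\label{genus}
g_{p,q}=1+\frac12\bigg(\frac{(p-1)(q-1)}{p+q-1}\binom{p+q}{p}-c_{p,q}\bigg).
\end{equation}
It vanishes if and only if $\min(p,q)=1$ or $p=q=2$. For the Ising model on triangulations in zero field ($p=q=3$, $a_1=b_1=0$, $a_2=b_2$, $a_3=b_3$), the genus is generically $1$.
\end{theorem}

Here generic means outside a proper analytic subset. The first values are as follows.
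\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$(p,q)$ & $(2,2)$ & $(2,3)$ & $(2,4)$ & $(2,5)$ & $(3,3)$ & $(3,4)$ & $(4,4)$\\
\hline
$g_{p,q}$ & $0$ & $2$ & $3$ & $6$ & $5$ & $16$ & $36$\\
\hline
\end{tabular}
\end{center}

In the topological recursion of \cite{EO}, the left-hand side of \eqref{cyl} must be a fundamental bidifferential of the spectral curve, so that its only pole is on the diagonal. The next result needs no genericity assumption.

\begin{theorem}\label{TTR}
The bidifferential $\cB$ has a pole outside the diagonal of $\cC^2$ if and only if $\min(p,q)\geq2$. In this case the series $\cW_n^{[g]}$ are not the amplitudes of the Eynard--Orantin recursion on any compact spectral curve.
\end{theorem}

We make no claim about variants of the recursion in which $\omega_{0,2}$ is allowed further poles.

\subsection{Method and application to vertex degrees}

Borot and Garcia-Failde \cite{BGF} showed that the partition function of a unitarily invariant matrix $M$ in an external field generates \emph{fully simple} maps, whose boundaries neither touch themselves nor each other. They also showed that ordinary and fully simple correlators determine each other through a universal transformation. We apply this to $M=AB$. The external field then only changes the Gaussian covariance, so the fully simple side can be computed exactly: it enumerates closed hypermaps with weights on the vertex degrees. Transforming back gives the alternating correlators. As a by-product we obtain the degree distribution of the root vertex.

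\begin{corollary}\label{Cvert}
Let $V_k$ be the generating series of planar hypermaps rooted at an edge whose origin has $k$ outgoing edges, this vertex carrying no weight. Near $o$ we have
$$\sum_{k\geq1}V_k\,u^k=s-\frac{tu}{u-1}.$$
\end{corollary}

Several other ingredients are borrowed. Weighting vertices by an external field goes back to \cite{DFI,KSW}. The nested integrals of Section~\ref{S3} are of the kind used for Macdonald processes \cite{BoCo}, and we extract connected parts as in \cite{BDKS,BCGLS}. The variable $u$ turns out to be the exponential of the Stieltjes transform of a random partition, as in the quantised free convolution of \cite{BuGo}.

\part{Matrix model interpretation}

\section{Objects of study}\label{S2}

\subsection{Hypermaps and generating series}

Let $w_1,\ldots,w_n$ be words in $A$ and $B$. Take some black polygons with all sides labelled $A$, some white polygons with all sides labelled $B$, and $n$ rooted polygons whose sides read $w_1,\ldots,w_n$. A \emph{hypermap} with these boundaries is a connected oriented surface obtained by gluing each $A$-side to a $B$-side. It receives a weight $t$ per vertex, $a_k$ per black $k$-gon and $b_k$ per white $k$-gon, divided by the number of automorphisms. Let $F^{[g]}(w_1,\ldots,w_n)$ be the sum of the weights in genus $g$, and
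\begin{align*}
W_n^{[g]}(x_1,\ldots,x_n)&=\frac{t\,\delta_{g,0}\delta_{n,1}}{x_1}+\sum_{k_1,\ldots,k_n\geq1}\frac{F^{[g]}(A^{k_1},\ldots,A^{k_n})}{x_1^{k_1+1}\cdots x_n^{k_n+1}},\\
\cW_n^{[g]}(\xi_1,\ldots,\xi_n)&=\frac{t\,\delta_{g,0}\delta_{n,1}}{\xi_1}+\sum_{k_1,\ldots,k_n\geq1}\frac{F^{[g]}((AB)^{k_1},\ldots,(AB)^{k_n})}{\xi_1^{k_1+1}\cdots\xi_n^{k_n+1}}.
\end{align*}
We orient every edge along its $A$-side. The \emph{degree} of a vertex is its number of outgoing edges.

\subsection{The two-matrix model}

Let $A$ be a complex Gaussian matrix of size $N$ and $B=A^\dagger$, with $\langle A_{ij}B_{kl}\rangle_0=\hbar\,\delta_{il}\delta_{jk}$. Put $U(x)=\sum_k a_kx^k/k$ and $\tilde U(y)=\sum_k b_ky^k/k$. As formal series in the face weights, we define
$$\tau=\big\langle e^{\Tr(U(A)+\tilde U(B))/\hbar}\big\rangle_0,\qquad
\langle \mathcal{O}\rangle=\tau^{-1}\big\langle \mathcal{O}\,e^{\Tr(U(A)+\tilde U(B))/\hbar}\big\rangle_0 .$$
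With $t=\hbar N$, Wick's theorem gives for the cumulants
\begin{equation}\label{topexp}
\kappa_n(\Tr w_1,\ldots,\Tr w_n)=\sum_{g\geq0}\hbar^{2g-2+n}F^{[g]}(w_1,\ldots,w_n).
\end{equation}

\subsection{Monochromatic boundaries}

We rely on the following result.

\begin{theorem}[\cite{CEO}, {\cite[Chapter 8]{EynardBook}}]\label{mono}
For small face weights there are unique Laurent polynomials
$$x(z)=\gamma z+\sum_{k=0}^{q-1}\alpha_kz^{-k},\qquad y(z)=\frac{\gamma}{z}+\sum_{k=0}^{p-1}\beta_kz^{k},$$
with $(\gamma,\alpha,\beta)$ close to $(\sqrt t,0,0)$, such that $y=U'(x)+t/x+O(x^{-2})$ as $z\to\infty$ and $x=\tilde U'(y)+t/y+O(y^{-2})$ as $z\to0$. Their coefficients are algebraic in the weights. The series $W_n^{[g]}$ converge for large $x_i$, and for large $z,z'$
$$W_1^{[0]}(x(z))=y(z)-U'(x(z)),\qquad
\Big(W_2^{[0]}(x,x')+\frac1{(x-x')^2}\Big)\dd x\,\dd x'=\frac{\dd z\,\dd z'}{(z-z')^2}.$$
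For $2g-2+n>0$, the form $W_n^{[g]}\prod_i\dd x(z_i)$ is given by the topological recursion. It is rational in the $z_i$, with poles only at the zeros of $\dd x$.
\end{theorem}

Note that $S\sim a_px^p$ as $z\to\infty$ and $S\sim b_qy^q$ as $z\to0$. Near $z=\infty$ we use $x$ as a coordinate, and then $S=xU'(x)+xW_1^{[0]}(x)$.

\section{Ordinary \textit{vs} fully simple alternating boundaries}\label{S3}

In this section $N$ is a positive integer, and all identities are between formal series in the face weights.

\subsection{The model with external field}

Let $M=AB$. It is a hermitian matrix with a unitarily invariant formal distribution. Following \cite{BGF}, we consider
\begin{equation}\label{Zcheck}
\check Z(C)=\big\langle e^{\Tr(CM)/\hbar}\big\rangle .
\end{equation}
Its Taylor coefficients are the fully simple observables $\langle\prod_i M_{i,\sigma(i)}\rangle$. They count hypermaps with alternating boundaries in which the corners preceding the $A$-sides lie at pairwise distinct vertices. We use the duality between these and the ordinary observables in the basis of Schur functions, where it is diagonal. For a partition $\mu$, set $(N)_\mu=\prod_{(i,j)\in\mu}(N+j-i)$. Then \cite{BGF}
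\begin{equation}\label{dual}
\check Z(C)=\sum_{\ell(\mu)\leq N}\frac{\hbar^{-|\mu|}}{(N)_\mu}\,\langle s_\mu(M)\rangle\,s_\mu(C).
\end{equation}
This is the expectation of the character expansion of the Itzykson--Zuber integral, and it holds for every unitarily invariant measure.

Let $H_\lambda$ be the product of the hook lengths of $\lambda$, and $s_\lambda(a/\hbar)$ the Schur function at the power sums $p_k=a_k/\hbar$. We introduce
$$\tau(u_1,\ldots,u_N)=\sum_{\ell(\lambda)\leq N}\hbar^{|\lambda|}H_\lambda\,s_\lambda(a/\hbar)\,s_\lambda(b/\hbar)\,s_\lambda(u_1,\ldots,u_N).$$
Let $\E$ be the formal expectation over $\lambda$, with weights proportional to the terms of $\tau(1^N)$.

\begin{proposition}\label{Pfs}
We have $\tau=\tau(1^N)$. If $C$ has eigenvalues $c_i$ and $u_i=(1-c_i)^{-1}$, then
$$\check Z(C)=\det(1-C)^{-N}\,\frac{\tau(u_1,\ldots,u_N)}{\tau(1^N)}=\det(1-C)^{-N}\,\E\bigg[\frac{s_\lambda(u_1,\ldots,u_N)}{s_\lambda(1^N)}\bigg].$$
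\end{proposition}

\begin{proof}
By invariance we may take $C$ diagonal, with small real entries. Then $\Tr(CM)=\sum_{i,j}c_i|A_{ij}|^2$. Absorbing this term in the Gaussian measure produces the factor $\prod_iu_i^N$, and changes the covariance to $\langle A_{ij}B_{ji}\rangle_0=\hbar u_i$. In the Wick expansion, every vertex carries an index and every edge receives the factor $u_i$ of its origin. A vertex of degree $k$ therefore has weight $\sum_iu_i^k$.

Closed hypermaps with $d$ labelled edges, not necessarily connected, correspond to triples of permutations in $\mathfrak S_d$ with product the identity. The cycles of the three permutations are the black faces, the white faces and the vertices. By the Frobenius formula \cite[Appendix]{LZ}, their generating series is $\tau(u_1,\ldots,u_N)$.
\end{proof}

\subsection{From fully simple to ordinary}

Set $h_i=\lambda_i+N-i$ and $\ell_i=\hbar h_i$, and let $\Delta(\ell)=\prod_{i<j}(\ell_i-\ell_j)$. Let $T_i$ be the shift $\ell_i\mapsto\ell_i+\hbar$. The operators $\mathsf D_i=(\ell_i+\hbar)T_i$ commute.

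\begin{proposition}\label{Pord}
For every symmetric polynomial $f$ in $N$ variables,
$$\langle f(M)\rangle=\E\big[\Delta(\ell)^{-1}f(\mathsf D_1,\ldots,\mathsf D_N)\,\Delta(\ell)\big].$$
\end{proposition}

\begin{proof}
Write $(h+1)_m=(h+1)\cdots(h+m)$ and $m_j=\mu_j+N-j$. We have $\Delta(u)=\Delta(c)\prod_iu_i^{N-1}$ and $u_j^{h+1}=\sum_m(h+1)_m\,c_j^m/m!$. The Cauchy--Binet formula gives
$$\det(1-C)^{-N}s_\lambda(u)=\frac{\det(u_j^{h_i+1})}{\Delta(c)}=\sum_\mu\det\bigg(\frac{(h_i+1)_{m_j}}{m_j!}\bigg)s_\mu(C).$$
Moreover $s_\lambda(1^N)=\Delta(h)/\prod_j(N-j)!$ and $(N)_\mu=\prod_jm_j!/(N-j)!$. Comparing Proposition~\ref{Pfs} with \eqref{dual}, we find
$$\langle s_\mu(M)\rangle=\hbar^{|\mu|}\,\E\bigg[\frac{\det\big((h_i+1)_{m_j}\big)}{\Delta(h)}\bigg].$$
Since $\mathsf D_i^m\cdot1=\hbar^m(h_i+1)_m$, we have $\Delta(\mathsf D)\cdot1=\Delta(\ell)$ and $s_\mu(\mathsf D)\Delta(\ell)=\det(\mathsf D_i^{m_j})\cdot1$. This proves the claim for $f=s_\mu$, hence for all $f$.
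\end{proof}

From now on, $\oint$ includes a factor $1/2\mathrm i\pi$ per variable. Multiple integrals are taken over large nested circles, with the first variable on the largest circle. We put
$$Q(s)=\prod_{i=1}^N(s-\ell_i),\qquad \cG(s)=\sum_{i=1}^N\frac{\hbar}{s-\ell_i},\qquad \pi_k(s)=\prod_{j=1}^k(s+j\hbar).$$

\begin{corollary}\label{Cint}
For $k_1,\ldots,k_n\geq1$,
\begin{equation}\label{stepB}
\Big\langle\prod_{r=1}^n\Tr M^{k_r}\Big\rangle=\oint\prod_{r}\frac{\pi_{k_r}(s_r)\,\dd s_r}{\hbar k_r}\;\E\Big[\prod_re^{L_r}\Big]\prod_{r<r'}\big(1+\hbar^2k_rk_{r'}K_{rr'}\big),
\end{equation}
where
$$L_r=\sum_{j\geq0}\frac{k_r^{j+1}\hbar^j}{(j+1)!}\,\partial_s^j\cG(s_r),\qquad
K_{rr'}=\frac{1}{(s_r-s_{r'}+\hbar k_r)(s_r-s_{r'}-\hbar k_{r'})}.$$
\end{corollary}

\begin{proof}
We have $\mathsf D_i^k=\pi_k(\ell_i)T_i^k$. By the residue theorem, $\sum_i\mathsf D_i^k$ multiplies a function of the form $\Delta(\ell)\prod_i\varphi(\ell_i)$ by
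$$\frac1{\hbar k}\oint\pi_k(s)\,\frac{Q(s+\hbar k)}{Q(s)}\,\frac{\varphi(s+\hbar k)}{\varphi(s)}\,\dd s.$$
Here the contour surrounds the $\ell_i$ and no pole of the last fraction. The factor $Q(s+\hbar k)/Q(s)$ is again a product $\prod_i\varphi(\ell_i)$, with $\varphi(\ell)=(s+\hbar k-\ell)/(s-\ell)$. So we can iterate on smaller and smaller circles. The pair $r<r'$ contributes
$$\frac{(s_r-s_{r'}+\hbar k_r-\hbar k_{r'})(s_r-s_{r'})}{(s_r-s_{r'}+\hbar k_r)(s_r-s_{r'}-\hbar k_{r'})}=1+\hbar^2k_rk_{r'}K_{rr'}.$$
Finally, $Q(s_r+\hbar k_r)/Q(s_r)=e^{L_r}$ by Taylor's formula.
\end{proof}

\subsection{Relation with monochromatic boundaries}

It remains to express the distribution of $\lambda$ in known terms. We set
$$\varepsilon(v)=\hbar\sum_{i=1}^Ne^{v\ell_i},\qquad \cS(x)=xU'(x)+\hbar\Tr\frac{x}{x-A}.$$
We write $\CT$ for the constant term in $x_1,\ldots,x_n$, after expansion in the region $|x_1|\gg\cdots\gg|x_n|\gg1$.

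\begin{proposition}\label{Pmono}
With $\rho_r=e^{\hbar v_r}$, we have as formal series in the $v_r$
\begin{equation}\label{stepA}
\E\Big[\prod_{r=1}^n\Big(1+\frac{\rho_r-1}{\hbar}\,\varepsilon(v_r)\Big)\Big]=\CT\Big\langle\prod_re^{\tilde L_r}\Big\rangle\prod_{r<r'}\big(1+\hbar^2v_rv_{r'}\tilde K_{rr'}\big),
\end{equation}
where
$$\tilde L_r=\sum_{j\geq0}\frac{v_r^{j+1}(-\hbar)^j}{(j+1)!}\,(x\partial_x)^j\cS(x_r),\qquad
\tilde K_{rr'}=\frac{\rho_r-1}{\hbar v_r}\,\frac{\rho_{r'}-1}{\hbar v_{r'}}\,\frac{x_rx_{r'}}{(x_r-\rho_rx_{r'})(\rho_{r'}x_r-x_{r'})}.$$
\end{proposition}

\begin{proof}
Consider the operator
$$\eta_\rho(x)=\exp\Big(\sum_{k\geq1}\frac{1-\rho^{-k}}{k}\,x^kp_k\Big)\exp\Big(\sum_{k\geq1}(\rho^k-1)\,x^{-k}\partial_{p_k}\Big).$$
Its constant term is diagonal on Schur functions; see \cite{OP}, or \cite{FHHSY} with equal Macdonald parameters. For $\ell(\lambda)\leq N$,
$$\rho^N\CT\eta_\rho(x)\cdot s_\lambda=\Big(1+(\rho-1)\sum_{i=1}^N\rho^{h_i}\Big)s_\lambda.$$
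We let $n$ such operators act on $\tau$ through $p_k=a_k/\hbar$, setting $a_k=0$ for $k>p$ at the end. After division by $\tau$, this gives the left-hand side of \eqref{stepA}.

Now move all derivatives to the right. The pair $r<r'$ produces
$$\exp\Big(-\sum_{k\geq1}\frac{(1-\rho_r^k)(1-\rho_{r'}^{-k})}{k}\,\frac{x_{r'}^k}{x_r^k}\Big)=1+\hbar^2v_rv_{r'}\tilde K_{rr'}.$$
The derivative $\partial_{p_k}$ inserts $\Tr A^k/k$ in the matrix integral. So the normally ordered operator $\rho_r^N\eta_{\rho_r}(x_r)$ inserts the exponential of $\hbar^{-1}\int_{x_r/\rho_r}^{x_r}\cS(x)\,\dd x/x=\tilde L_r$.
\end{proof}

For each monomial in the face weights and the $v_r$, the right-hand side of \eqref{stepA} is a polynomial in $t=\hbar N$ and $\hbar^{\pm1}$. The same then holds for the moments of $\cG$, and for both sides of \eqref{stepB}. We may therefore regard $t$ and $\hbar$ as independent, and expand in $\hbar$ at fixed $t$.

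\section{The topological expansion}

\subsection{Two lemmas}

Formulas \eqref{stepB} and \eqref{stepA} have the same shape, and we analyse them with the same tools. Let $\Phi(\zeta)$ be a formal random series with cumulants
$$\kappa_m\big(\Phi(\zeta_1),\ldots,\Phi(\zeta_m)\big)=\hbar^{2m-2}\sum_{j\geq0}\hbar^j\,\Phi_{m,j}(\zeta_1,\ldots,\zeta_m).$$
Let $L_r=\sum_{j\geq0}e_jk_r^{j+1}\hbar^j\,\partial^j\Phi(\zeta_r)$, where $\partial$ is a derivation and the $e_j$ are constants with $e_0=1$. Let $K_{rr'}$ be power series in $\hbar k_r$ and $\hbar k_{r'}$. For $J\subseteq\{1,\ldots,n\}$ put
$$\Theta_J=\E\Big[\prod_{r\in J}e^{L_r}\Big]\prod_{r<r'\text{ in }J}\big(1+\hbar^2k_rk_{r'}K_{rr'}\big).$$
Define the connected parts by $\Theta_J=\sum\prod_i\Theta^c_{J_i}$, the sum running over the set partitions $(J_i)_i$ of $J$.

\begin{lemma}\label{Lconn}
We have $\Theta^c_{\{1\}}=e^{k_1\Phi_{1,0}(\zeta_1)}\big(1+k_1\sum_{j\geq1}\hbar^jP_{1,j}\big)$, and for $n\geq2$
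$$\Theta^c_{\{1,\ldots,n\}}=\hbar^{2n-2}\prod_{r=1}^nk_re^{k_r\Phi_{1,0}(\zeta_r)}\sum_{j\geq0}\hbar^jP_{n,j}.$$
Each $P_{n,j}$ is a polynomial in the $k_r$, in the coefficients of the $K_{rr'}$, and in the $\Phi_{m,i}$ and their derivatives, evaluated at the $\zeta_r$ with repetitions allowed. The function $\Phi_{1,0}$ enters only through its derivatives. Moreover $P_{2,0}=\Phi_{2,0}(\zeta_1,\zeta_2)+K_{12}|_{\hbar=0}$.
\end{lemma}

\begin{proof}
Expand $\log\E[\prod_re^{L_r}]$ in cumulants. Let $\theta_J$ be the sum of the terms whose set of indices is exactly $J$, to which we add $\log(1+\hbar^2k_rk_{r'}K_{rr'})$ if $J=\{r,r'\}$. Then $\Theta_J=\exp\sum_{\emptyset\neq J'\subseteq J}\theta_{J'}$. The series $\theta_J$ is divisible by $\hbar^{2|J|-2}\prod_{r\in J}k_r$, and $\theta_{\{r\}}-k_r\Phi_{1,0}(\zeta_r)$ is divisible by $\hbar k_r$. Writing $e^{\theta_J}=1+(e^{\theta_J}-1)$ for $|J|\geq2$, we get
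$$\Theta^c_{\{1,\ldots,n\}}=\prod_re^{\theta_{\{r\}}}\sum_{\mathcal H}\prod_{J\in\mathcal H}(e^{\theta_J}-1).$$
The sum is over the connected hypergraphs $\mathcal H$ on $\{1,\ldots,n\}$ with hyperedges of size at least $2$. For $n\geq2$, such a hypergraph covers every index and satisfies $\sum_{J\in\mathcal H}(|J|-1)\geq n-1$. Each power of $\hbar$ receives finitely many terms, and the claims follow.
\end{proof}

\begin{lemma}\label{Lres}
Let $\Sigma$ be a compact Riemann surface and $\sigma$ a meromorphic function with a pole at $o\in\Sigma$. Let $D$ be a closed disk around $o$ containing no other pole of $\sigma$. Let $\Omega$ be a meromorphic $n$-form on $\Sigma^n$, whose poles in $D^n$ lie on the divisors $P_r=o$ and $P_r=P_{r'}$. For $m_r\geq1$, consider the integral
$$\oint\frac{\Omega(P_1,\ldots,P_n)}{\prod_r(s_r-\sigma(P_r))^{m_r}}$$
over fixed nested circles around $o$ in $D$, the circle of $P_1$ being the closest to $o$. It is holomorphic near $s_1=\cdots=s_n=\infty$. It is a rational function of the solutions in $D$ of the equations $\sigma(P)=s_r$, symmetric in the solutions of each equation.
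\end{lemma}

\begin{proof}
The first assertion is clear. For the second, take the $s_r$ large and pairwise distinct. The solutions are then simple, and closer to $o$ than all the circles. The integral over $P_1$ is a sum of residues at $o$ and at the solutions of $\sigma(P)=s_1$. This sum is rational and symmetric in these solutions. In the remaining variables, its new poles in $D$ lie at $o$ and at these solutions. We then integrate over $P_2,\ldots,P_n$ in turn, in the same way.
\end{proof}

\subsection{The distribution of the partition}

\begin{proposition}\label{PG}
The cumulants of $\cG$ have an expansion $\hbar^{2m-2}\sum_{j\geq0}\hbar^jG_{m,j}(s_1,\ldots,s_m)$. For $(m,j)\neq(1,0)$, the coefficient $G_{m,j}$ is meromorphic on $\cC^m$ and holomorphic near $(o,\ldots,o)$. Moreover
\begin{equation}\label{G12}
e^{G_{1,0}}=u,\qquad G_{2,0}\,\dd s\,\dd s'=\sum_{z\in I}\sum_{z'\in I'}\frac{\dd z\,\dd z'}{(z-z')^2}-p\,\frac{\dd s\,\dd s'}{(s-s')^2}.
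\end{equation}
\end{proposition}

\begin{proof}
By \eqref{topexp}, Lemma~\ref{Lconn} applies to $\Phi=\cS$, with $k_r=v_r$ and $\Phi_{1,0}=S$. Take cumulants in \eqref{stepA} and divide by the factors $(\rho_r-1)/\hbar=v_r(1+O(\hbar v_r))$. This gives
\begin{align*}
\E[\varepsilon(v)]&=\CT\frac{e^{vS}-1}{v}+\sum_{j\geq1}\hbar^j\big(\CT[\tilde P_{1,j}\,e^{vS}]+\mathrm{const}\cdot v^{j-1}\big),\\
\kappa_m\big(\varepsilon(v_1),\ldots,\varepsilon(v_m)\big)&=\hbar^{2m-2}\sum_{j\geq0}\hbar^j\CT\Big[\tilde P_{m,j}\prod_re^{v_rS(z_r)}\Big]\qquad(m\geq2).
\end{align*}
The $\tilde P_{m,j}$ are polynomials in the $v_r$. By Theorem~\ref{mono} their coefficients are rational in the $z_r$, and for large $z_r$ they have poles only on the diagonals and at infinity.

The linear map $v^i\mapsto i!\,s^{-i-1}$ sends $\varepsilon(v)$ to $\cG(s)$. It also sends $v^ie^{vS}$ to $i!\,(s-S)^{-i-1}$, and $(e^{vS}-1)/v$ to $-\log(1-S/s)$. The operation $\CT$ is the nested integral against $\prod_r\dd x(z_r)/x(z_r)$. Lemma~\ref{Lres}, with $\Sigma=\mathbb P^1$ and $\sigma=S$, shows that $G_{m,j}$ is a rational function of the elements of $I_0(s_1),\ldots,I_0(s_m)$, symmetric in each set, when $(m,j)\neq(1,0)$. It is thus meromorphic on $\cC^m$.

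Next, we have
$$G_{1,0}(s)=-\oint_{|x|=R}\log\Big(1-\frac{S}{s}\Big)\frac{\dd x}{x}$$
for $R$ large and $|s|$ much larger. Let $x_1,\ldots,x_p$ be the values of $x$ on $I_0(s)$. They are the zeros of $s-S$ in $|x|\geq R$. Hence
$$1-\frac Ss=\frac{(-1)^{p-1}a_p\prod_ix_i}{s}\cdot\prod_{i=1}^p\Big(1-\frac{x}{x_i}\Big)\cdot\varphi(x),$$
where $\varphi$ is holomorphic and non-zero for $|x|\geq R$, with $\varphi(\infty)=1$. The logarithms of the last two factors have no constant term. So $e^{-G_{1,0}}=1/u$.

Finally, the value of $P_{2,0}$ and Theorem~\ref{mono} give
$$G_{2,0}(s,s')=\oint\frac{\dd z\,\dd z'}{(z-z')^2\,(s-S(z))(s'-S(z'))}.$$
Pushing the $z$-contour to infinity turns the integrand into
$$\sum_{z\in I_0(s)}\frac{\dd z'}{S'(z)\,(z-z')^2\,(s'-S(z'))}.$$
We then push the $z'$-contour to infinity. The poles at $z'\in I_0(s')$ give the double sum in \eqref{G12}. Each of the $p$ double poles at $z'\in I_0(s)$ gives $-(s-s')^{-2}$.
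\end{proof}

\subsection{Proof of Theorems~\ref{Tdisk}, \ref{Tcyl} and~\ref{Tall}}

We now apply Lemma~\ref{Lconn} to \eqref{stepB}, with $\Phi=\cG$. We have $s^ke^{kG_{1,0}}=\xi^k$. Moreover, $\pi_k(s)/s^k$ equals $1$ plus $k$ times a series in $\hbar/s$ without constant term, whose coefficients are polynomials in $k$. Since $\CT S=t$, we have $\xi=s+t+O(s^{-1})$, so $1/\xi$ is a local coordinate at $o$.

\medskip
\noindent\textit{Disks.} The leading order of \eqref{stepB} for $n=1$ reads $F^{[0]}((AB)^k)=\frac1k\oint\xi^k\,\dd s$. Integrating by parts, this is $-\oint s\,\xi^{k-1}\dd\xi$. Therefore
$$s=\xi-t-\sum_{k\geq1}F^{[0]}((AB)^k)\,\xi^{-k}=\xi\big(1-\cW(\xi)\big),$$
that is $\cW=1-1/u$. The product $e_I=\prod_{z\in I}x(z)$ is an eigenvalue of $\bigwedge^p\mathbf x_s$, so \eqref{master} follows from \eqref{uxi}.

The functions $\xi,\cW$ generate the same field as $s,e_{I_0}$. By Galois theory, this is the function field of $\cC$ provided that $e_I\neq e_{I_0}$ for every $p$-element subset $I\neq I_0$. As $s\to\infty$, we have $|x|\sim|s/a_p|^{1/p}$ on $I_0$, and $|x|=|s/y|\sim|s|\,|b_q/s|^{1/q}$ on the other $q$ roots. If $I$ contains $j\geq1$ of the latter, then
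$$|e_I/e_{I_0}|\sim\big(|a_p|^{1/p}\,|b_q|^{1/q}\,|s|^{1-1/p-1/q}\big)^j .$$
The exponent of $|s|$ vanishes only for $p=q=2$, in which case the limit is $|a_2b_2|^{j/2}<1$. In all cases $e_I\neq e_{I_0}$. This proves Theorem~\ref{Tdisk}.

\medskip
\noindent\textit{Cylinders.} The leading order for $n=2$ is
$$F^{[0]}\big((AB)^k,(AB)^{k'}\big)=\oint\xi^k\,\xi'^{\,k'}\Big(G_{2,0}(s,s')+\frac1{(s-s')^2}\Big)\dd s\,\dd s'=\oint\xi^k\,\xi'^{\,k'}\,\cB,$$
by \eqref{G12}. The total mass of $\cG$ is not random, so $G_{2,0}\,\dd s\,\dd s'$ is holomorphic near $(o,o)$. Since $1/s$ and $1/\xi$ are both local coordinates, so is $\cB-\dd\xi\,\dd\xi'/(\xi-\xi')^2$. The subtracted term does not contribute to the integral, as one sees by integrating first over $\xi'$. So this holomorphic form has the same Taylor coefficients as $\cW_2^{[0]}\dd\xi\,\dd\xi'$, which proves Theorem~\ref{Tcyl}.

\medskip
\noindent\textit{Other topologies.} For $(g,n)\neq(0,1)$, the coefficient of $\hbar^{2g-2+n}$ in the connected part of \eqref{stepB} has the form
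$$F^{[g]}\big((AB)^{k_1},\ldots,(AB)^{k_n}\big)=\oint P_{g,n}\prod_r\xi(s_r)^{k_r}\,\dd s_r,$$
with $P_{g,n}$ polynomial in the $k_r$. Its coefficients are polynomials in $1/s_r$, in $1/(s_r-s_{r'})$, in $\partial_s\log u$ and the other $G_{m,j}$, and in their derivatives. The $G_{m,j}$ are holomorphic near $(o,\ldots,o)$, so their restrictions to diagonals are again meromorphic on powers of $\cC$. Hence the coefficients of $P_{g,n}$ are meromorphic on $\cC^n$, and near $(o,\ldots,o)$ their poles lie on the diagonals.

For $i\geq0$, the sum $\sum_{k\geq1}k^i\,\xi^k\xi_r^{-k-1}$ is a finite linear combination of the functions $\xi_r^{-1}\xi^{m}(\xi_r-\xi)^{-m}$ with $m\geq1$. So $\xi_1\cdots\xi_n\,\cW_n^{[g]}$ is a finite sum of integrals as in Lemma~\ref{Lres}, with $\Sigma=\cC$ and $\sigma=\xi$. The equation $\xi=\xi_r$ has exactly one solution near $o$, and we conclude that $\cW_n^{[g]}$ is meromorphic on $\cC^n$. Only algebraic operations, derivatives and residues have been used. This proves Theorem~\ref{Tall}. \hfill$\Box$

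\part{Applications}

\section{Geometry of the curve}

Let $d=p+q$, and let $\Gamma\subseteq\mathfrak S_d$ be the monodromy group of $S$. It is transitive. The covering $s:\cC\to\mathbb P^1$ is the one attached to the action of $\Gamma$ on the orbit of $I_0$. The monodromy at $s=\infty$ has cycle type $(p,q)$.

\subsection{The genus}

\begin{proof}[Proof of Theorem~\ref{Tgenus}]
Multiply all face weights by $\epsilon$. The conditions of Theorem~\ref{mono} give $\beta_k=\epsilon a_{k+1}t^{k/2}+O(\epsilon^2)$ and $\alpha_k=\epsilon b_{k+1}t^{k/2}+O(\epsilon^2)$. Thus
\begin{equation}\label{limitS}
\lim_{\epsilon\to0}\frac{S(z)-\gamma^2}{\epsilon}=\sum_{k=1}^pa_kt^{k/2}z^k+\sum_{k=1}^qb_kt^{k/2}z^{-k}.
\end{equation}
Consider $z^p+z^{-q}+\delta z$. At $\delta=0$ it has $d$ simple critical points $z_j\in\mathbb C^*$. The derivatives of the critical values with respect to $\delta$ are the $z_j$, which are distinct. So the critical values are distinct for small $\delta\neq0$. By \eqref{limitS}, $S$ has $d$ distinct finite critical values for some arbitrarily small weights, hence for generic ones.

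In this case $\Gamma$ is transitive and generated by transpositions, so $\Gamma=\mathfrak S_d$ and $s$ has degree $\nu=\binom dp$ on $\cC$. A transposition acts on $p$-element subsets with $\binom{d-2}{p-1}$ cycles of length $2$. The Riemann--Hurwitz formula gives
$$2g-2=-2\nu+d\binom{d-2}{p-1}+(\nu-c_{p,q}).$$
This is \eqref{genus}, because $d\binom{d-2}{p-1}=\nu pq/(d-1)$.

If $\min(p,q)=1$ then $c_{p,q}=2$, and $c_{2,2}=4$. In both cases $g=0$. Otherwise $(2p-3)(2q-3)\geq3$, which means $(p-1)(q-1)\geq(d-1)/2$. A permutation of type $(p,q)$ fixes at most two $p$-element subsets, so $c_{p,q}\leq\nu/2+1$. Hence $2g-2\geq-1$, and $g\geq1$.

For Ising triangulations, uniqueness in Theorem~\ref{mono} gives $y(z)=x(1/z)$. So $S=P(z+1/z)$ for a cubic polynomial $P$. The finite branch values of $S$ are $P(2)$, $P(-2)$ and the two critical values of $P$. They are generically distinct. Indeed, up to a factor, the limit \eqref{limitS} corresponds to the polynomial $v^3-3v+\delta(v^2-2)$, for which they are $\pm2+2\delta$ and $\pm2-\delta+O(\delta^2)$.

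The group $\Gamma$ permutes the three pairs of roots $\{z,1/z\}$ transitively, and $I_0$ contains one root of each pair. The monodromy at $P(2)$ exchanges the two roots of a single pair, so $\Gamma$ contains all three such exchanges. The orbit of $I_0$ therefore consists of the $8$ subsets containing one root of each pair. On these $8$ subsets:
\begin{itemize}
\item[$\bullet$] the monodromy at each of $P(\pm2)$ has four cycles of length $2$;
\item[$\bullet$] the monodromy at each critical value of $P$ swaps two pairs and fixes the other two roots, so it has four fixed points and two cycles of length $2$;
\item[$\bullet$] the monodromy at $\infty$ has two fixed points and two cycles of length $3$.
\end{itemize}
Hence $2g-2=-16+8+4+4=0$.
\end{proof}

The rationality of the curve for constellations \cite{BC} can be explained by a symmetry.

\begin{example}\label{Econst}
Suppose that $a_m$ is the only non-zero black weight, and that $b_k=0$ unless $m$ divides $k$. If $\omega^m=1$, uniqueness gives $x(\omega z)=\omega x(z)$ and $y(\omega z)=\omega^{-1}y(z)$. So $I$ is an orbit of the $m$-th roots of unity, and $\cC$ is the line with coordinate $\zeta=z^m$. Theorem~\ref{Tdisk} becomes
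$$\xi=\frac{y^2}{a_m\,x^{m-2}},\qquad \cW=1-\frac{a_m\,x^{m-1}}{y}.$$
\end{example}

\subsection{Failure of the topological recursion}

\begin{proof}[Proof of Theorem~\ref{TTR}]
If $p=1$, then $\cC$ is the $z$-line and $\cB=\dd z\,\dd z'/(z-z')^2$. The case $q=1$ follows by exchanging the colours, which leaves the series $\cW_n^{[g]}$ unchanged.

Let $p,q\geq2$. Take two points $(s,I)$ and $(s,I')$ of $\cC$ above the same regular value. By \eqref{cyl}, the leading term of $\cB$ near this pair is
$$\big(|I\cap I'|-p+1\big)\,\frac{\dd s\,\dd s'}{(s-s')^2}.$$
It suffices to find $I,I'$ in the orbit of $I_0$ with $|I\cap I'|\leq p-2$. Suppose there are none. Since $\Gamma$ is transitive on the roots, the members of the orbit cover all $p+q$ roots and have no common element. Choose two distinct members $K\cup\{i\}$ and $K\cup\{j\}$, with $|K|=p-1$.

As $K\neq\emptyset$, some member does not contain $K$. It meets both chosen members in $p-1$ elements, so it equals $(K\cup\{i,j\})\setminus\{k\}$ for some $k\in K$. As $p+q>p+1$, some member contains a root $l\notin K\cup\{i,j\}$. For the same reason it equals $K\cup\{l\}$. These last two members meet in $p-2$ elements, a contradiction.

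Finally, by Theorem~\ref{Tdisk}, any compact curve on which $\xi$ and $\cW$ are meromorphic is a covering of $\cC$. The pullback of $\cB$ to such a curve still has a pole outside the diagonal, so it is not a fundamental bidifferential.
\end{proof}

\begin{example}
The obstruction is already present for Eulerian triangulations, although $\cC$ is then rational. Here $x=\gamma z+\alpha z^{-2}$ and $y=\gamma z^{-1}+\beta z^2$, with $\alpha=b_3\gamma^2$, $\beta=a_3\gamma^2$ and $t=\gamma^2-2\alpha\beta$. With $\zeta=z^3$, we find
$$\xi=\frac{(\gamma+\beta\zeta)^2}{a_3(\gamma\zeta+\alpha)},\qquad \cB=\frac{\dd\zeta\,\dd\zeta'}{(\zeta-\zeta')^2}+\frac{2\alpha\beta\,\dd\zeta\,\dd\zeta'}{(\beta\zeta\zeta'-\alpha)^2}.$$
This yields
$$F^{[0]}(AB,AB)=(t+\alpha\beta)^2+2a_3b_3\gamma^6=t^2+4a_3b_3t^3+\cdots,$$
where half of the coefficient $4$ comes from the extra pole. As a check, take $C=c\,\mathrm{Id}$ in Proposition~\ref{Pfs}. The sphere made of one black and one white triangle contributes $\frac13a_3b_3t^3(1-c)^{-3}$ to $\hbar^2\log\check Z$, and its second derivative at $c=0$ is indeed $4a_3b_3t^3$.
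\end{example}

\section{The degree of the root vertex}

\begin{proof}[Proof of Corollary~\ref{Cvert}]
Write the part of $\log\check Z(C)$ which is linear in the traces of powers of $C$ as $\hbar^{-1}\sum_{k}H_k\Tr C^k/k$, to leading order in $\hbar$ at fixed $t$. The generating series of fully simple disks is $X(w)=t/w+\sum_{k\geq1}H_kw^{k-1}$. It satisfies
$$X(\cW(\xi))=\xi.$$
This is the inversion formula of \cite{BGF}. For any unitarily invariant ensemble whose cumulants scale as in \eqref{topexp}, it is the relation between moments and free cumulants; see \cite{Collins,CMSS}.

By the proof of Proposition~\ref{Pfs}, $\log\tau(u_1,\ldots,u_N)$ is the sum over $g$ of $\hbar^{2g-2}$ times the generating series of connected closed hypermaps of genus $g$. In this series a vertex of degree $k$ has weight $t+\hbar\Tr\big((1-C)^{-k}-1\big)$. The leading linear part of $\log\check Z(C)$ is therefore
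$$\hbar^{-1}\Tr\Big(-t\log(1-C)+\sum_{k\geq1}\frac{V_k}{k}\big((1-C)^{-k}-1\big)\Big).$$
For $w=1-1/u$, this gives $X(w)=t/w+tu+u\sum_kV_ku^k$. By Theorem~\ref{Tdisk} and the inversion formula, the left-hand side is $su$. Dividing by $u$ gives the result.
\end{proof}

\end{document}
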